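\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Pad\'e Summability of Coupled Imaginary Cubic Oscillators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H(g)=H_0+igW$, where $H_0$ is a harmonic oscillator in several variables and $W$ is a real cubic form. We ask whether the ground state energy is real for every $g>0$, and whether the Pad\'e approximants of its perturbation series converge to it. Both are known for one variable. There the Stieltjes property of the series, conjectured by Bender and Weniger, was proved by Grecchi, Maioli and Martinez.

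We answer both questions positively for any number of ferromagnetically coupled cubic oscillators, for cubic matrix oscillators of any size, and for the complex H\'enon--Heiles potential $igxy^2$. In each case the energy is a complete Bernstein function of $g^2$, and the Pad\'e approximants converge to it from both sides. The same holds for the infinite volume free energy of the lattice $i\phi^3$ theory in every dimension. These results follow from a theorem on matrix Airy integrals weighted by a negative power of a hyperbolic polynomial.
\end{abstract}

\section{Introduction and examples}

{\bf Plan of the paper.}
{\it This section states the two problems. Section 1.1 reviews earlier work and Stieltjes series, and Section 1.2 lists the facts we need about hyperbolic polynomials. Section 2 contains the finite dimensional theorem on which everything rests. Section 3 solves the two problems, and Section 4 treats the lattice field. Section 5 says what remains open. The main proofs are in Appendices A, B and C.}

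\medskip
Let $\mathcal M$ be the algebra of complex block diagonal matrices with blocks of sizes $N_1,\dots,N_n$. Let $V$ be its real subspace of Hermitian matrices and $V_+$ the positive semidefinite cone. We use the bilinear form $\langle x,z\rangle=\tr(xz)$, and we extend real linear maps on $V$ complex linearly to $\mathcal M=V+iV$. Put $\Re\psi=(\psi+\psi^*)/2$ and
$$\T=\{\psi\in\mathcal M:\ \Re\psi\succ0\}.$$
In the {\it scalar case} all $N_j=1$. Then $V=\R^n$ and $\T$ is a product of right half-planes.

\begin{definition}
A symmetric operator $K$ on $V$ is {\it ferromagnetic} if $e^{-tK}V_+\subset V_+$ for all $t\ge0$. A {\it weight} is a matrix $c=c_1I\oplus\dots\oplus c_nI$ with all $c_j\ge0$.
\end{definition}

In the scalar case $K$ is ferromagnetic exactly when its off-diagonal entries are $\le0$.

Fix a positive definite ferromagnetic $K$, a weight $c$, and any positive definite real $l\times l$ matrix $B$, where $l=0$ is allowed. Fix also a linear map $G$ from $V$ to the real symmetric $l\times l$ matrices, with $G(x)\succeq0$ for $x\in V_+$. On $L^2(V\times\R^l)$ consider
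\begin{equation}\label{H}
\begin{gathered}
H(g)=H_0+igW,\qquad W(x,y)=\tfrac13\tr(cx^3)+\tfrac12\,y^TG(x)y,\\
H_0=\tfrac12\bigl(-\Delta_x+\langle x,Kx\rangle\bigr)+\tfrac12\bigl(-\Delta_y+y^TBy\bigr)-E_* .
\end{gathered}
\end{equation}
The constant $E_*$ makes the lowest eigenvalue of $H_0$ equal to $0$. For real $g$, $H(g)$ denotes the closure of this operator from $C_c^\infty$. Since $W$ is odd in $x$, the Rayleigh--Schr\"odinger series of the eigenvalue $0$ is a series in $\beta=g^2$.

\begin{itemize}
\item {\bf Problem 1.} {\it For every $g>0$, is the least real part in the spectrum of $H(g)$ attained by a real eigenvalue?}
\item {\bf Problem 2.} {\it Is the Rayleigh--Schr\"odinger series, divided by $\beta$, a Stieltjes series? Do its Pad\'e approximants recover that eigenvalue for every $g>0$?}
\end{itemize}

\begin{example}
The family (\ref{H}) contains the following systems.
\begin{enumerate}
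\item Cubic oscillators joined by springs along any graph. The potential is
$$\sum_j\bigl(\tfrac12\omega_j^2x_j^2+igx_j^3\bigr)+\sum_{j<k}\kappa_{jk}(x_j-x_k)^2,\qquad\omega_j>0,\ \kappa_{jk}\ge0 .$$
\item The complex H\'enon--Heiles oscillator with interaction $igxy^2$, and more generally with $ig(xy^2+cx^3/3)$, $c\ge0$. The frequencies are arbitrary.
\item One Hermitian matrix of any size with potential $\tr(\frac12x^2+igx^3)$.
\end{enumerate}
\end{example}

\subsection{Earlier work and Stieltjes series}

Loeffel, Martin, Simon and Wightman \cite{LMSW} proved Pad\'e summability for the quartic oscillator in one variable. They showed that the energy is analytic in the cut plane and preserves the upper half-plane. We reach Pad\'e convergence through the same property.

For $ix^3$ in one variable, reality of the spectrum is due to Dorey, Dunning and Tateo \cite{DDT} and to Shin \cite{Shin}. Bender and Weniger \cite{BW} conjectured the Stieltjes property on numerical evidence. It was proved by Grecchi, Maioli and Martinez \cite{GMM,GM}. All these proofs use ordinary differential equations in the complex plane.

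For several variables, Bender, Dunne, Meisinger and \c Sim\c sek \cite{BDMS} studied $igxy^2$ and related potentials numerically, using Pad\'e approximants. The rigorous results I know of concern small $g$; see for instance \cite{CG}. To my knowledge, Problem 2 has not been solved before for any non-separable cubic system.

Let $\mathcal S$ be the class of {\it Stieltjes functions}
$$s(\beta)=a+\int_{[0,\infty)}\frac{d\nu(t)}{\beta+t},\qquad a\ge0,\quad\nu\ge0 .$$
Let $\mathcal P$ be the class of real functions on $(0,\infty)$ which extend holomorphically to $\C\setminus(-\infty,0]$ with nonnegative imaginary part in the upper half-plane. The nonnegative members of $\mathcal P$ are the {\it complete Bernstein functions}. The next statements are classical \cite{SSV,BG}.

\begin{fact}\label{F1}
\begin{enumerate}
\item $\mathcal S$ and $\mathcal P$ are convex cones, closed under finite pointwise limits on $(0,\infty)$. The class $\mathcal P$ contains the real constants and $-\mathcal S$. For $s\in\mathcal S$ we have $\nu(\{0\})=\lim_{\beta\downarrow0}\beta s(\beta)$.
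\item (Cauer's form of the Herglotz representation.) Let $v$ be holomorphic on $\Re g>0$, real for $g>0$, with $\Re v\ge0$. Then $v(\sqrt\beta)/\sqrt\beta\in\mathcal S$.
\item If $u\in\mathcal P$ and $u(0+)=0$, then
\begin{equation}\label{CBF}
u(\beta)=\int_{[0,\infty)}\frac{\beta}{1+t\beta}\,d\mu(t),\qquad\mu\ge0 .
\end{equation}
In particular $u$ is concave. If $u$ has an asymptotic power series at $0+$, then the moments $\mu_k$ of $\mu$ are finite and the series is $\sum_{k\ge0}(-1)^k\mu_k\beta^{k+1}$.
\item If moreover $\mu_k\le C^{k+1}k!$, then $\mu$ is determined by its moments (Carleman). The Pad\'e approximants $[k/k]$ and $[k+1/k]$ of the series converge to $u$ locally uniformly on $\C\setminus(-\infty,0]$. For $\beta>0$ they satisfy $[k/k]\le u\le[k+1/k]$.
\end{enumerate}
\end{fact}

If $\mu$ has finite support, the approximants of high order are understood to equal $u$.

\subsection{Hyperbolic polynomials}

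A real homogeneous polynomial $p$ on $\R^m$ is {\it hyperbolic} with respect to $e$ if $p(e)>0$ and all zeros of $t\mapsto p(v+te)$ are real for each real $v$. Let $\Gamma$ be the component of $\{p>0\}$ that contains $e$. G\aa rding \cite{Gar} proved that $\Gamma$ is a convex cone and that $p$ is hyperbolic with respect to each point of $\Gamma$. For the oscillators we only need the determinant of real symmetric matrices.

\begin{fact}\label{F2}
Let $x\in\Gamma$, $a\in\overline\Gamma$ and $v\in\R^m$. Then
$$|p(x+iv)|\ge p(x),\qquad \Re\,(\partial_a\log p)(x+iv)\ge0,\qquad p(x+a)\ge p(x).$$
\end{fact}

The first inequality holds because $p(x+iv)=p(x)\prod_j(1+i\lambda_j)$ with real $\lambda_j$; see \cite[Section 5]{Gur}. It shows that $t\mapsto p(x+iv+ta)$ has no zero with $\Re t\ge0$, which gives the second. The third follows from the second with $v=0$.

\section{A Stieltjes theorem for hyperbolic Airy integrals}

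Let $A$ be a positive definite ferromagnetic operator on $V$, and let $X$ be the centered Gaussian vector in $V$ with covariance $A^{-1}$. Let $c$ be a weight and $\alpha\ge0$. Let $p$ be hyperbolic with cone $\Gamma$, let $b\in\Gamma$, and let $D:V\to\R^m$ be linear with $D(V_+)\subset\overline\Gamma$. Define
$$F(z)=\left(\frac{p(b+Dz)}{p(b)}\right)^{-\alpha},\qquad z\in\overline\T,\qquad F(0)=1 .$$
By Fact \ref{F2}, $|F(z)|\le F(\Re z)\le1$. Let $\mathcal A$ be the algebra of bounded continuous functions on $\overline\T$ which are holomorphic in $\T$. For $g>0$ and $f\in\mathcal A$ put
$$Z_g[f]=\E\Bigl[f(iX)\,e^{-\frac{ig}3\tr(cX^3)}\,F(igX)\Bigr],\qquad Z(g)=Z_g[1].$$

\begin{theorem}\label{T1}
\begin{enumerate}
\item For all $g>0$ and $f\in\mathcal A$ we have $Z(g)>0$ and $|Z_g[f]|\le Z(g)\sup|f|$.
\item The function $\beta\mapsto-\log Z(\sqrt\beta)$ has the form {\rm(\ref{CBF})}.
\item Assume the scalar case and $\alpha=0$. Write $\langle f\rangle=Z_g[f]/Z(g)$ and $e_s(\psi)=e^{-\langle s,\psi\rangle}$. Then
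$$|\langle e_se_{s'}\rangle-\langle e_s\rangle\langle e_{s'}\rangle|\le\langle s,A^{-1}s'\rangle\qquad(s,s'\in V_+).$$
\end{enumerate}
\end{theorem}

By part 2, $Z$ extends to a holomorphic function without zeros on $\Re g>0$.

\begin{example}
Take one block, $\alpha=0$ and $Ax=\frac12(\Lambda x+x\Lambda)$ with $\Lambda\succ0$. This operator is ferromagnetic, since $e^{-tA}x=e^{-t\Lambda/2}xe^{-t\Lambda/2}$. Then $Z$ is Kontsevich's matrix Airy integral \cite{Kon}. So $-\log Z$ is a complete Bernstein function of $g^2$ for every matrix size and every $\Lambda$.
\end{example}

Parts 1 and 2 are proved in Appendix A, and part 3 in Appendix C. The idea is to replace the oscillating integral by the stationary state of a Markov chain on $\T$. Each step of the chain is a holomorphic self-map of $\T$, and this remains true whenever $\Re g>0$. The Schwarz lemma then gives convergence, together with bounds on the whole half-plane of couplings.

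The chain is a discrete form of the complex Langevin equation of Parisi \cite{Par} and Klauder. Bernard and Savage \cite{BS} used that equation to simulate $i\phi^3$ theories. Aarts, Giudice and Seiler \cite{AGS} studied confinement of the process as a reason for its correctness. The contraction argument is of the Earle--Hamilton type \cite{EH}.

\section{Coupled oscillators}

The next theorem solves Problems 1 and 2.

\begin{theorem}\label{T2}
For every Hamiltonian {\rm(\ref{H})} there is a finite measure $\mu\ge0$ on $[0,\infty)$, with moments $\mu_k\le C^{k+1}k!$, such that
$$E(\beta)=\int\frac{\beta}{1+t\beta}\,d\mu(t)$$
has the following properties.
\begin{enumerate}
\item For every $g>0$, $E(g^2)$ is an eigenvalue of $H(g)$. All of the spectrum of $H(g)$ has real part at least $E(g^2)$.
\item The Rayleigh--Schr\"odinger series is $\sum_{k\ge0}(-1)^k\mu_k\beta^{k+1}$. Its Pad\'e approximants $[k/k]$ and $[k+1/k]$ converge to $E$ locally uniformly on $\C\setminus(-\infty,0]$, and
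$$[k/k](\beta)\le E(\beta)\le[k+1/k](\beta)\qquad(\beta>0).$$
\item Assume the scalar case and $l=0$, and let $\omega_0^2$ be the least eigenvalue of $K$, $\omega_0>0$. Then $E(g^2)$ is algebraically simple, and every other eigenvalue has real part at least $E(g^2)+\omega_0$.
\end{enumerate}
\end{theorem}

Parts 1 and 2 are proved in Appendix B, and part 3 in Appendix C. After imaginary time is discretized, the path of $x$ becomes the vector $X$ of Theorem \ref{T1}. Integrating out $y$ produces the factor $F$, with $p=\det$ and $\alpha=\frac12$.

\section{The lattice $i\phi^3$ field}

Let $d\ge1$ and $M>0$. For a cube $\Lambda\subset\mathbb Z^d$, let $A_\Lambda$ be the principal submatrix of $M^2-\Delta$ on $\Lambda$, where $\Delta$ is the lattice Laplacian. Let $\phi$ be centered Gaussian with covariance $A_\Lambda^{-1}$, and put
$$u_\Lambda(\beta)=-\frac1{|\Lambda|}\log\E\exp\Bigl(-\frac{i\sqrt\beta}{3}\sum_{j\in\Lambda}\phi_j^3\Bigr).$$

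\begin{corollary}
As $\Lambda\uparrow\mathbb Z^d$, the functions $u_\Lambda$ converge on $(0,\infty)$ to a function $u$ of the form {\rm(\ref{CBF})}. The Pad\'e approximants of the infinite volume Feynman series converge to $u$ as in Fact \ref{F1}(4).
\end{corollary}

\begin{proof}
By Theorem \ref{T1}, $u_\Lambda$ has the form (\ref{CBF}) with a measure $\mu_\Lambda$. The coefficient of $\beta^k$ in $u_\Lambda$ is $1/(2k)!$ times a sum over at most $(6k-1)!!$ connected Wick pairings.

The entries of $A_\Lambda^{-1}$ are nonnegative and increase to those of the summable kernel $(M^2-\Delta)^{-1}$. Summing along a spanning tree shows that each pairing contributes at most $C^k$ per site. By dominated convergence, its contribution tends to the infinite volume value.

So the moments of $\mu_\Lambda$ converge to numbers $\mu_k\le C^{k+1}k!$. By the method of moments, $\mu_\Lambda$ converges weakly to the unique measure with these moments. Now apply Fact \ref{F1}(4).
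\end{proof}

\section{Conclusion and open problems}

The sign conditions in (\ref{H}) are what keeps the Markov chain inside $\T$. They exclude the interactions $igxyz$ and $ig(xy^2-x^3/3)$, for which I have no proof.

Theorem \ref{T2} makes no claim that excited levels are real. It also identifies $E(\beta)$ with an eigenvalue only for $\beta>0$. It would be interesting to find all cubic forms $W$ whose ground state series is a Stieltjes series.

\appendix
\section{Proof of parts 1 and 2 of Theorem \ref{T1}}

We add an external field $h\in V_+$. For $g>0$ and $f\in\mathcal A$ let
$$J_{g,h}(f)=Z_g\bigl[f\,e^{-\langle h,\cdot\rangle/g}\bigr],\qquad
S(\psi)=\tfrac12\langle\psi,A\psi\rangle+\tfrac g3\tr(c\psi^3)-\tfrac1g\langle h,\psi\rangle+\log F(g\psi).$$
For $a$ in a bounded subset of $[0,\infty)$ and $u\in V$ we have
$$\Re S(aI+iu)\le C-\tfrac12\langle u,Au\rangle .$$
By Cauchy's theorem, with $C_A$ the Gaussian normalizing constant,
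\begin{equation}\label{shift}
J_{g,h}(f)=C_A\int_V(fe^S)(aI+iu)\,du\qquad\text{for every }a\ge0 .
\end{equation}
With $a=1$, this formula defines $J_{g,h}$ on the space $H^\infty$ of all bounded holomorphic functions on $\T$.

By the homogeneity of $p$,
\begin{equation}\label{grad}
\nabla S(\psi)=A\psi+gc\psi^2-h/g-w_g(\psi),
\end{equation}
where $w_g$ is defined by
$$\langle v,w_g(\psi)\rangle=\alpha\,(\partial_{Dv}\log p)(b/g+D\psi)\qquad(v\in V).$$
This makes sense for $\Re g>0$ and $\psi\in\T$, because then $\Re(b/g+D\psi)\in\Gamma$. Fact \ref{F2} and the self-duality of $V_+$ give $\Re w_g(\psi)\in V_+$. Also $|p(b/g+D\psi)|\ge p(\Re(1/g)b)>0$. Hence $w_g$ and its derivatives grow at most polynomially on $\T$.

\subsection*{The Markov chain}

In this subsection we assume $c\succ0$ and $h\succ0$. For $\Re g>0$ and $0<\eps\le1$ define
$$\varphi(\psi)=\bigl((\psi+\eps h/g)^{-1}+\eps gc\bigr)^{-1},\qquad
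\sigma(\psi)=e^{-\eps A}\psi+\eps w_g(\psi).$$
Both maps send $\T$ into $\T$. For $\varphi$ this follows from the identity $\Re(P^{-1})=(P^{-1})^*(\Re P)P^{-1}$. For $\sigma$, note that $e^{-\eps A}$ is invertible and preserves $V_+$, so it preserves the interior of $V_+$.

Let $\xi$ be a standard Gaussian vector in $V$, and put
$$Qf(\psi)=\E f\bigl(\sigma(\varphi(\psi))+i\sqrt{2\eps}\,\xi\bigr),\qquad f\in H^\infty .$$
Then $Qf\in H^\infty$, and its range lies in the closed convex hull of the range of $f$. Let $\rho(f)$ be the radius of the smallest closed disc containing the range of $f$.

\begin{lemma}\label{L1}
For $\Re g>0$ there is $\kappa>0$, independent of $\eps$, such that $\rho(Qf)\le(1-\kappa\eps)\rho(f)$ for all $f\in H^\infty$.
\end{lemma}

\begin{proof}
Put
$$\kappa_0=\min\{\lambda_{\min}(h)\Re(1/g),\ \lambda_{\min}(c)\Re g\},\qquad M=1+|g|\,\|c\|,\qquad\kappa=\kappa_0/M^2 .$$
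For $\psi\in\T$ let $P=\psi+\eps h/g$ and $U=P^{-1}+\eps gc=\varphi(\psi)^{-1}$. For every vector $v$,
$$v^*(\Re U)v\ge\kappa_0\eps\bigl(|P^{-1}v|^2+|v|^2\bigr),\qquad
|(U+I)v|^2\le2M^2\bigl(|P^{-1}v|^2+|v|^2\bigr).$$
Therefore
$$|(U-I)v|^2=|(U+I)v|^2-4v^*(\Re U)v\le(1-2\kappa\eps)\,|(U+I)v|^2 .$$
The Cayley transform $\mathcal C(U)=(U-I)(U+I)^{-1}$ maps $\T$ biholomorphically onto the open unit ball of $\mathcal M$ in the operator norm. It satisfies $\mathcal C(U^{-1})=-\mathcal C(U)$. So $\|\mathcal C(\varphi(\psi))\|\le r:=1-\kappa\eps$ for all $\psi\in\T$.

Now let $f_1\in H^\infty$ be nonconstant with $|f_1|\le1$, and put $z_0=f_1(I)$. Apply the Schwarz--Pick lemma to $f_1\circ\mathcal C^{-1}$ on complex lines through $0$. It shows that $f_1\circ\varphi$ takes its values in
$$\{z:\ |z-z_0|\le r\,|1-\bar z_0z|\}.$$
This set is a disc of radius $r(1-|z_0|^2)/(1-r^2|z_0|^2)\le r$. After translating and scaling, $\rho(f_1\circ\varphi)\le r\rho(f_1)$ for all $f_1\in H^\infty$. Finally take $f_1(\psi)=\E f(\sigma(\psi)+i\sqrt{2\eps}\,\xi)$, for which $\rho(f_1)\le\rho(f)$.
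\end{proof}

The closed convex hulls of the ranges of $Q^kf$ are nested, and their diameters tend to $0$. So $Q^kf$ converges uniformly to a constant $\pi_{g,\eps}(f)$, and
\begin{equation}\label{pi}
|\pi_{g,\eps}(f)|\le\sup|f| .
\end{equation}
Each $Q^kf(I)$ is holomorphic in $g$ and bounded by $\sup|f|$. By Vitali's theorem, $g\mapsto\pi_{g,\eps}(f)$ is holomorphic on $\Re g>0$.

\begin{lemma}\label{L2}
For real $g>0$ there is $C$ such that $|J_{g,h}(Qf-f)|\le C\eps^2\rho(f)$ for all $f\in H^\infty$ and $0<\eps\le1$.
\end{lemma}

\begin{proof}
Since $Q1=1$, it suffices to prove the bound $C\eps^2$ when $|f|\le1$. No constant below depends on $f$ or $\eps$.

Let $\T'=\{z:\Re z\succeq I/2\}$. By Cauchy's estimates, the derivatives of $f$ of order at most $4$ are bounded on $\T'$. The odd moments of $\xi$ vanish, so
$$\E f(z+i\sqrt{2\eps}\,\xi)=f(z)-\eps\Delta f(z)+O(\eps^2)\qquad(z\in\T').$$
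Here $\Delta$ is the holomorphic Laplacian in orthonormal coordinates of $V$.

Let $\psi\in I+iV$ and $R=1+|\psi|$. We have $\varphi(\psi)=(I+\eps gcP)^{-1}P$ with $P=\psi+\eps h/g$. Expand this in $\eps$, and use (\ref{grad}) and the polynomial bounds on $w_g$. We obtain an integer $k$ and $c_0>0$ with the following properties. First, $|\nabla S(\psi)|\le CR^k$. Second, if $\eps R^k\le c_0$, then $\sigma(\varphi(\psi))\in\T'$ and
$$\sigma(\varphi(\psi))=\psi-\eps\nabla S(\psi)+O(\eps^2R^{2k}).$$
In that case Taylor's formula on the convex set $\T'$ gives
\begin{equation}\label{gen}
\bigl|Qf-f+\eps\bigl(\Delta f+\langle\nabla S,\nabla f\rangle\bigr)\bigr|(\psi)\le C\eps^2R^{2k}.
\end{equation}
If instead $\eps R^k>c_0$, the left side of (\ref{gen}) is at most $2+C\eps R^k$. So (\ref{gen}) holds in this case too, with a larger $C$.

Finally, $(\Delta f+\langle\nabla S,\nabla f\rangle)e^S=\operatorname{div}(e^S\nabla f)$. Its integral over $I+iV$ is zero, because $e^S$ has Gaussian decay. Integrating (\ref{gen}) against $|e^S|$ finishes the proof.
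\end{proof}

For real $g>0$, the two lemmas give
\begin{equation}\label{key}
\bigl|J_{g,h}(f)-J_{g,h}(1)\,\pi_{g,\eps}(f)\bigr|
\le\sum_{k\ge0}\bigl|J_{g,h}(Q^kf-Q^{k+1}f)\bigr|\le\frac{C\eps}{\kappa}\,\rho(f).
\end{equation}

\subsection*{Proof of part 1}

Let $\eps\to0$ in (\ref{key}) and use (\ref{pi}). This gives
$$|J_{g,h}(f)|\le|J_{g,h}(1)|\sup|f| .$$
For $f\in\mathcal A$, dominated convergence extends the inequality to all weights $c$ and all $h\in V_+$.

The function $s\mapsto J_{g,h}(e^{-\langle s,\cdot\rangle})$ is the Fourier transform of a nonzero function with Gaussian decay. It is real analytic, so it cannot vanish on all of $V_+$. Hence $J_{g,h}(1)\ne0$.

The symmetry $X\mapsto-X$ shows that $J_{g,h}(1)$ is real. It is continuous on the connected set $(0,\infty)\times V_+$, and $J_{g,0}(1)\to1$ as $g\downarrow0$. So it is positive. Taking $h=0$ proves part 1. \qed

\subsection*{Proof of part 2}

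Since $Z(0+)=1$, it suffices to show that $-\log Z(\sqrt\beta)\in\mathcal P$. The class $\mathcal P$ is closed under pointwise limits, so we may assume $c\succ0$.

{\it Step 1: turning on the field.} Fix $\eta\succ0$, $\theta>0$ and $t>0$. Put $h=\theta\eta$ and $f=e^{-t\langle\eta,\cdot\rangle}$. The functions $g\mapsto\pi_{g,\eps}(f)$ are holomorphic and bounded by $1$ on $\Re g>0$. By (\ref{key}), as $\eps\to0$ they converge for $g>0$ to
$$v_t(g)=J_{g,h}(f)/J_{g,h}(1).$$
By Vitali's theorem, $v_t$ extends holomorphically to $\Re g>0$ with $|v_t|\le1$. So Fact \ref{F1}(2) applies to $(1-v_t)/t$. Letting $t\downarrow0$, with $g=\sqrt\beta$, we obtain
$$-\frac{\partial}{\partial\theta}\log J_{g,\theta\eta}(1)=\lim_{t\downarrow0}\frac{1-v_t(g)}{tg}\in\mathcal S .$$
The left side is continuous in $\theta\in[0,1]$. Integrating by Riemann sums gives
\begin{equation}\label{diff}
\log Z(g)-\log J_{g,\eta}(1)\in\mathcal S .
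\end{equation}

{\it Step 2: a large field.} Choose $\eta=\tau A(I)+\tau^2c$, which is positive definite for large $\tau$. Use (\ref{shift}) with $a=\tau/g$. By the choice of $\eta$, the polynomial part of $S(aI+iu)$ has no term linear in $u$. It equals
$$-\lambda/g^2-\tfrac12\langle u,Au+2\tau cu\rangle-\tfrac{ig}3\tr(cu^3),$$
where the real number $\lambda$ does not depend on $g$. Let $U$ be centered Gaussian with covariance $(A+2\tau c)^{-1}$. Then
$$J_{g,\eta}(1)=C_\tau\,e^{-\lambda/\beta}R_\tau(g),\qquad
R_\tau(g)=\E\left[e^{-\frac{ig}3\tr(cU^3)}\,\frac{F(\tau I+igU)}{F(\tau I)}\right],$$
where $C_\tau>0$ does not depend on $g$. In particular $R_\tau(g)>0$. The integrand has modulus at most $1$, so $R_\tau(0+)=1$.

Thus the Stieltjes function (\ref{diff}) equals $\lambda/\beta+O(1)$ as $\beta\downarrow0$. By Fact \ref{F1}(1), $\lambda$ is exactly the mass of its measure at $0$. Removing that mass leaves a Stieltjes function. Hence
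\begin{equation}\label{tau}
-\log Z(\sqrt\beta)+\log R_\tau(\sqrt\beta)\in\mathcal P .
\end{equation}

It remains to let $\tau\to\infty$. For $z$ in a fixed complex neighbourhood of $0$ we have $b/2+D(\Re z)\in\Gamma$. For such $z$, Fact \ref{F2} gives
$$|p(b+\tau DI+Dz)|\ge p(b/2+\tau DI)\ge2^{-\deg p}\,p(b+\tau DI).$$
So the holomorphic functions $F(\tau I+z)/F(\tau I)$ are bounded near $z=0$ uniformly in $\tau$, and hence equicontinuous there. Since $c\succ0$, $U\to0$ in probability. Therefore $R_\tau(g)\to1$ for every $g>0$, and (\ref{tau}) gives $-\log Z(\sqrt\beta)\in\mathcal P$. \qed

\section{Proof of parts 1 and 2 of Theorem \ref{T2}}

A Schr\"odinger operator whose potential is continuous, with real part bounded below, is essentially quasi-m-accretive on $C_c^\infty$ \cite{Kato}. The real part of the quadratic form of $H(g)$ is the form of $H_0$. So $H(g)$ is m-accretive, it has compact resolvent, and Trotter's product formula holds for $H_0$ and $igW$.

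Let $\Omega$ be the normalized positive ground state of $H_0$. Let $\mathcal F$ be the set of functions
$$f(x,y)=e^{-i\langle s,x\rangle+ik\cdot y},\qquad s\in V_+,\ k\in\R^l .$$
The set $\mathcal F\Omega$ is total in $L^2$. Indeed, for $v\in L^2$ the Fourier transform of $v\Omega$ is real analytic, and $V_+$ has interior points. For $f_0,f_1\in\mathcal F$ put
$$(f_0,f_1)_T=\int f_0\Omega\cdot e^{-TH(g)}(f_1\Omega),\qquad Z_T(g)=(1,1)_T .$$

\begin{lemma}\label{L3}
For all $T,g>0$ we have $Z_T(g)>0$ and $|(f_0,f_1)_T|\le Z_T(g)$. The function $-\log Z_T(\sqrt\beta)$ has the form {\rm(\ref{CBF})}.
\end{lemma}

\begin{proof}
Let $(X_t,Y_t)$ be the stationary Ornstein--Uhlenbeck process of $H_0$. Its components $X$ and $Y$ are independent. With $\delta=T/L$, Trotter's formula reads
\begin{equation}\label{trot}
(f_0,f_1)_T=\lim_{L\to\infty}\E\Bigl[f_0(X_0,Y_0)\,f_1(X_T,Y_T)\exp\Bigl(-ig\delta\sum_{j=1}^LW(X_{j\delta},Y_{j\delta})\Bigr)\Bigr].
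\end{equation}
We show that each expectation in (\ref{trot}) is an integral $Z_g[f]$ of Section 2, on the space $V^{L+1}$, with $|f|\le1$.

Put $\omega=\sqrt K$. By Mehler's formula, the inverse covariance $A$ of $(X_{j\delta})_{j=0}^L$ is block tridiagonal. Its blocks next to the diagonal are $-\omega/\sinh\delta\omega$. Its diagonal blocks are $2\omega\coth\delta\omega$, except that the first and last are $\omega+\omega\coth\delta\omega$.

By the Lie product formula, ferromagnetic operators form a closed convex cone. This cone contains the real multiples of the identity. It also contains $-P$ for every symmetric $P$ that preserves the positive cone. For $s>0$ the operator $(K+s)^{-1}=\int_0^\infty e^{-t(K+s)}dt$ preserves $V_+$. So $K(K+s)^{-1}=1-s(K+s)^{-1}$ is ferromagnetic. With $s_j=(\pi j/\delta)^2$ we have
\begin{gather*}
\frac{\delta\omega}{\sinh\delta\omega}=\prod_{j\ge1}s_j(K+s_j)^{-1},\qquad
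\delta\omega\coth\delta\omega=1+2\sum_{j\ge1}K(K+s_j)^{-1},\\
\omega=\frac1\pi\int_0^\infty K(K+s)^{-1}\frac{ds}{\sqrt s}.
\end{gather*}
The first operator preserves $V_+$ and the other two are ferromagnetic. Hence $A$ is ferromagnetic on $V^{L+1}$. The cubic term has the weight $0\oplus\delta c\oplus\dots\oplus\delta c$.

Next let $b$ be the inverse covariance of $Y=(Y_{j\delta})_{j=0}^L$, and put
$$D(x_0,\dots,x_L)=0\oplus\delta G(x_1)\oplus\dots\oplus\delta G(x_L).$$
Take $p=\det$ and $\alpha=\frac12$. For $x\in V^{L+1}$ and real $k$,
$$\E\,e^{ik\cdot Y-\frac{ig}2Y^T(Dx)Y}=F(igx)\exp\bigl(-\tfrac12k^T(b+gD\psi)^{-1}k\bigr),\qquad\psi=ix .$$
For $\psi\in\overline\T$ the matrix $b+gD\psi$ has positive definite real part, and so does its inverse. So the last factor lies in $\mathcal A$ and is bounded by $1$. The same is true of the factors $e^{-\langle s,\psi_0\rangle}$ and $e^{-\langle s',\psi_L\rangle}$ which come from $f_0$ and $f_1$.

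Theorem \ref{T1}(1) now gives $|(f_0,f_1)_T|\le Z_T(g)$. By Theorem \ref{T1}(2), $Z_T(\sqrt\beta)=\lim_Le^{-u_L(\beta)}$ with each $u_L$ of the form (\ref{CBF}). Also, by (\ref{trot}),
\begin{equation}\label{FK}
Z_T(g)=\E\exp\Bigl(-ig\int_0^TW(X_t,Y_t)\,dt\Bigr),
\end{equation}
which tends to $1$ as $g\downarrow0$. So $u_L(\beta)$ stays bounded for small $\beta$, and by concavity for every $\beta$. Thus $Z_T>0$, and Fact \ref{F1} completes the proof.
\end{proof}

Write the Rayleigh--Schr\"odinger series as $\sum_qa_qg^q$. By (\ref{FK}), $Z_T$ is smooth and even in $g$.

\begin{lemma}\label{L4}
We have $|a_q|\le(C\sqrt q)^q$ for $q\ge1$. As $T\to\infty$, the $q$th Taylor coefficient of $-T^{-1}\log Z_T(g)$ at $g=0$ tends to $a_q$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the functions $P\Omega$ with $P$ a polynomial of degree at most $3q$. It commutes with $H_0$. On its finite dimensional range consider $H_q(g)=H_0+ig\,\Pi W\Pi$.

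Each factor $W$ raises the degree by at most $3$. So replacing $H$ by $H_q$ does not change the Rayleigh--Schr\"odinger coefficients of order at most $q$. Nor does it change the Taylor coefficients of $Z_T$ of order at most $q$, which by (\ref{FK}) are the terms of the Dyson expansion.

The operator $W(H_0+1)^{-3/2}$ is bounded, and $\|\Pi(H_0+1)^{1/2}\|\le C\sqrt q$. Hence
$$\|\Pi W\Pi(H_0+1)^{-1}\|\le C\sqrt q .$$
Let $\gamma>0$ be the spectral gap of $H_0$. By a Neumann series, $H_q(g)$ has no spectrum on the circle $|z|=\gamma/2$ for complex $|g|\le c_1/\sqrt q$, where $c_1>0$ does not depend on $q$. It therefore has exactly one eigenvalue $E_q(g)$ inside the circle, and $E_q$ is holomorphic in $g$. Cauchy's estimate gives the bound on $a_q$.

Now fix $q$ and let $g$ range over a sufficiently small complex disc. Uniformly on that disc,
$$\int\Omega\,e^{-TH_q(g)}\Omega=e^{-TE_q(g)}\bigl(r(g)+O(e^{-\gamma T/2})\bigr),$$
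with $r$ holomorphic and close to $1$. So $-T^{-1}\log$ of the left side tends to $E_q(g)$ uniformly. The Taylor coefficients converge as well.
\end{proof}

\noindent{\bf Proof of part 2.}
By Lemma \ref{L3}, $-T^{-1}\log Z_T(\sqrt\beta)$ has the form (\ref{CBF}) with a measure $\mu_T$. By Fact \ref{F1}(3) and Lemma \ref{L4}, the moments of $\mu_T$ converge to
$$\mu_k=(-1)^ka_{2k+2}\le C^{k+1}k! .$$
By the method of moments, $\mu_T$ converges weakly to the unique measure $\mu$ with these moments. Fact \ref{F1}(4) gives part 2. We also obtain
\begin{equation}\label{lim}
\lim_{T\to\infty}-T^{-1}\log Z_T(g)=E(g^2)\qquad\text{for every }g>0 .
\end{equation}

\noindent{\bf Proof of part 1.}
For $\Re z<0$,
\begin{equation}\label{lap}
\int f_0\Omega\cdot(H(g)-z)^{-1}(f_1\Omega)=\int_0^\infty e^{zT}(f_0,f_1)_T\,dT .
\end{equation}
The left side is meromorphic in $\C$, since the resolvent is compact. By Lemma \ref{L3} and (\ref{lim}), the right side is holomorphic for $\Re z<E(g^2)$. So the Riesz projection of an eigenvalue in that half-plane would have zero matrix elements on the total set $\mathcal F\Omega$. Hence there is no such eigenvalue.

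Now take $f_0=f_1=1$. The right side of (\ref{lap}) is the Laplace transform of a positive function. By (\ref{lim}), its abscissa of convergence is $E(g^2)$. By Landau's theorem \cite[Chapter II, \S5]{Wid}, the real point on the line of convergence of such a transform is singular. So $E(g^2)$ is a pole of the resolvent, that is, an eigenvalue. \qed

\section{The covariance bound and the spectral gap}

\noindent{\bf Proof of Theorem \ref{T1}(3).}
We use the chain of Appendix A, with $g>0$ real, $c\succ0$ and $h\succ0$. Say that $f\in H^\infty$ has {\it slope} $s\in\R^n_+$ if $|\partial_jf|\le s_j$ on $\T$ for all $j$. The function $e_s$ has slope $s$.

In the scalar case $\varphi$ acts coordinatewise. Its $j$th derivative factor is
$$\varphi_j'(\psi_j)=\bigl(1+\eps gc_j(\psi_j+\eps h_j/g)\bigr)^{-2},$$
which has modulus at most $1$. Since $\alpha=0$, $\sigma=e^{-\eps A}$ is a symmetric matrix with nonnegative entries. So if $f$ has slope $s$, then $Qf$ has slope $e^{-\eps A}s$.

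Recall the Gaussian identity
$$\operatorname{Cov}\bigl(\Phi(\xi),\Psi(\xi)\bigr)=\int_0^1\E\,\bigl\langle\nabla\Phi(\xi),\nabla\Psi(t\xi+\sqrt{1-t^2}\,\xi')\bigr\rangle\,dt,$$
where $\xi'$ is an independent copy of $\xi$. If $f$ and $f'$ have slopes $s$ and $s'$, it gives
$$|Q(ff')-Qf\,Qf'|\le2\eps\langle s,s'\rangle .$$
Write $\pi=\pi_{g,\eps}$, and note that $\pi\circ Q=\pi$. Apply the last bound to $Q^ke_s$ and $Q^ke_{s'}$, apply $\pi$, and sum over $k$. The sum telescopes, and we get
$$|\pi(e_se_{s'})-\pi(e_s)\pi(e_{s'})|\le2\eps\sum_{k\ge0}\langle s,e^{-2k\eps A}s'\rangle .$$
As $\eps\to0$, the right side tends to $\langle s,A^{-1}s'\rangle$. By (\ref{key}), $\pi$ tends to $J_{g,h}/J_{g,h}(1)$. Finally let $h\to0$, and pass to general weights by continuity. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}(3).}
The cross covariance of $X_0$ and $X_T$ is $e^{-T\omega}/(2\omega)$. So Theorem \ref{T1}(3) and (\ref{trot}) give, for fixed $f_0,f_1\in\mathcal F$,
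$$\frac{(f_0,f_1)_T}{Z_T}=\frac{(f_0,1)_T}{Z_T}\,\frac{(1,f_1)_T}{Z_T}+O(e^{-\omega_0T}).$$
All three ratios are bounded by $1$. Hence, for any four functions in $\mathcal F$,
$$(f_0,f_1)_T\,(f_0',f_1')_T-(f_0,f_1')_T\,(f_0',f_1)_T=O\bigl(Z_T^2e^{-\omega_0T}\bigr).$$
These determinants are the matrix elements of $e^{-TH}\otimes e^{-TH}$ on a total subset of the antisymmetric tensors. The generator of this semigroup is the Hamiltonian of two uncoupled copies. It is again of the form (\ref{H}), so it has compact resolvent. Write $E=E(g^2)$. The argument after (\ref{lap}) shows that this generator has no eigenvalue of real part less than $2E+\omega_0$ on antisymmetric tensors.

Let $Hv=Ev$ with $v\ne0$. Suppose that $v'$ is linearly independent of $v$ and that $Hv'\in E'v'+\C v$. Then $v\wedge v'$ is an antisymmetric eigenvector with eigenvalue $E+E'$. So $\Re E'\ge E+\omega_0$. This covers every eigenvalue $E'\ne E$. It also excludes a second eigenvector or a Jordan block at $E$. \qed

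\end{document}
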